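\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\begin{center} {\bf On groups of analytic diffeomorphisms with an invariant graph:\\ the Girth Alternative in every dimension} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract:} {\Small Navas \cite{N} proved that a group of analytic diffeomorphisms of the interval which satisfies a law is solvable, and Akhmedov \cite{A1} strengthened this to the Girth Alternative. We establish both alternatives in every dimension. If a group of analytic diffeomorphisms of a connected manifold preserves a finite set, a circle or any other finite graph, then either it is virtually solvable, or it satisfies no law and (when finitely generated) has infinite girth. This covers all groups of analytic diffeomorphisms of the cube $I^n$ and of compact surfaces with boundary. The same conclusion holds for groups of holomorphic or formal germs in any number of variables, and closed groups of formal germs satisfy the full Tits Alternative. The main tool is the solvability of Lie algebras of formal vector fields which satisfy a twisted law.}

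\vspace{1cm}

\section{Introduction}

In what follows, $M$ is a connected real analytic manifold of dimension $n\geq 1$. It need not be compact, and it may have boundary or corners. A {\em finite graph} in $M$ is a non-empty subset homeomorphic to a finite simplicial complex of dimension at most one. Finite sets are allowed, and no regularity is required of the embedding. We denote by $\mathbf{\Psi}(M)$ the class of subgroups of $\Diff^{\omega}(M)$ which preserve a finite graph. If $M$ is the cube $I^n$, or a compact surface with non-empty boundary, then {\em every} subgroup of $\Diff^{\omega}(M)$ belongs to $\mathbf{\Psi}(M)$.

\medskip

A basic problem about diffeomorphism groups is how much of the Tits Alternative \cite{T} survives in them. It fails for $C^{\infty}$ diffeomorphisms of the interval and is open for analytic ones (see \cite{N}). It is also open for germs of $(\CC^n,0)$ (see \cite{CD}). Navas \cite{N} proposed a weaker question, which makes sense on any manifold: must a group satisfying a law be virtually solvable? He answered it for $\Diff_+^{\omega}(I)$, and asked whether the finitely generated non-solvable subgroups of this group have infinite girth. Akhmedov \cite{A1} showed that they do. Both proofs depend on the order of the interval. Our main result removes the restriction on the dimension.

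\begin{thm}\label{thm:main} Let $\Gamma \in \mathbf{\Psi}(M)$ be a group which is not virtually solvable. Then $\Gamma$ satisfies no law. If $\Gamma$ is finitely generated, then it has infinite girth.
\end{thm}

\begin{rem} A finitely generated group has {\em infinite girth} if, for every $R$, it has a finite generating set satisfying no non-trivial relation of length at most $R$. A class of groups satisfies the {\em Girth Alternative} if each finitely generated member is virtually solvable or has infinite girth. For linear groups this is proved in \cite{A3}. For non-cyclic groups, infinite girth is strictly stronger than the absence of laws \cite{A2}.

By Theorem \ref{thm:main}, the Girth Alternative holds for subgroups of $\Diff^{\omega}(I^n)$, for groups of analytic diffeomorphisms of the disc and of all other compact connected surfaces with boundary, and for all groups of analytic diffeomorphisms of $M$ with a finite orbit. On a closed surface it holds for every group preserving a non-empty proper analytic subset, since such a subset is a finite graph.
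\end{rem}

\begin{rem} Some hypothesis is needed in Theorem \ref{thm:main}. An infinite two-generator group of finite exponent \cite{Ad} is the deck group of a covering of the closed surface of genus two, so it acts faithfully and analytically on a connected open surface. We do not know whether the invariant graph can be dropped when $M$ is compact. We also do not settle the Tits Alternative for finitely generated groups, even for $n=1$.
\end{rem}

We will produce generating sets of large girth by multiplying given generators by generic elements of a normal subgroup $K$. A relation which survives all such changes is not a law of $K$, because each of its letters is conjugated by a different element of $\Gamma$. This leads to the following notion. Let
$$w = z_{i_1}^{\epsilon_1}\cdots z_{i_\ell}^{\epsilon_\ell}, \qquad \epsilon_j = \pm 1, \quad \ell \geq 1,$$
be a reduced word in $z_1,\dots ,z_r$. Let $B_m(Y_1,\dots ,Y_\ell)$ be the part of degree $m$ of the series $\log (e^{\epsilon_1Y_1}\cdots e^{\epsilon_\ell Y_\ell})$. By the Campbell--Hausdorff formula, it is a Lie polynomial with rational coefficients.

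\begin{defn} A Lie algebra $L$ over a field of characteristic zero satisfies $w$ as a {\em twisted law} if there is a subalgebra $P\subseteq L^{\ell}$ whose coordinate projections $\pi_j:P\to L$ are all surjective, such that
\begin{equation}\label{eq:twisted}
B_m(\pi_1X_{i_1},\dots ,\pi_\ell X_{i_\ell}) = 0 \quad \text{for all } m\geq 1 \text{ and } X_1,\dots ,X_r\in P.
\end{equation}
\end{defn}

Write $W_n(F)$ for the Lie algebra of formal vector fields in $n$ variables over a field $F$, and $D_n$ for the group of formal diffeomorphisms of $(\CC^n,0)$. We deduce Theorem \ref{thm:main} from four propositions.

\begin{prop}\label{prop:lie} A Lie subalgebra of $W_n(\CC)$ which satisfies a twisted law is solvable of derived length at most $2n$.
\end{prop}

\begin{prop}\label{prop:group} Let $\rho_1,\dots ,\rho_\ell:K\to D_n$ be group homomorphisms with the same image $G$. Let $K_0\leq K$ have finite index, and let $s\in \{0,1\}$. Suppose that
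$$\rho_1(h_{i_1})^{\epsilon_1}\cdots \rho_\ell(h_{i_\ell})^{\epsilon_\ell} = 1 \quad \text{for all } h_1,\dots ,h_r\in K_0^{(s)}.$$
Then $G$ has a solvable subgroup of finite index and of derived length at most $2n+s$.
\end{prop}

\begin{prop}\label{prop:girth} Let $\Gamma$ be a finitely generated group. Suppose that a normal subgroup $K$ of $\Gamma$ has a homomorphism $\rho:K\to D_n$ whose image is not virtually solvable. Then $\Gamma$ has infinite girth.
\end{prop}

\begin{prop}\label{prop:circle} Let $\Gamma$ be a finitely generated group. Suppose that a normal subgroup $\Gamma_1$ of finite index acts on the circle by orientation preserving homeomorphisms, with no invariant probability measure. Then $\Gamma$ has infinite girth.
\end{prop}

In Proposition \ref{prop:girth}, the subgroup $K$ may have infinite index and need not be finitely generated, and $\rho$ need not extend to $\Gamma$.

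\begin{rem} Several ingredients come from earlier work. Navas \cite[Remark 2.1]{N} suggested Zariski closures of jet groups as a second route to his theorem in one variable. In several variables these closures were developed by Martelo and Rib\'on \cite{MR}, who obtained the bound $2n$ for connected groups which are assumed to be solvable. We work in Guillemin's setting of linearly compact Lie algebras \cite{G1, G2}. The structural facts in Steps 3 and 4 of the proof of Theorem \ref{thm:codim} belong to his theory; we give direct proofs, and do not use Cartan's classification. The role of $\mathfrak{sl}_2$ as an obstruction to solvability is familiar from varieties of Lie algebras \cite{R}. Lemma \ref{lem:finite} uses the proximality argument of Tits. For related results on coset identities in linear and in finite groups, see \cite{BG, Ni}. Finally, the shape of the generating sets in Proposition \ref{prop:circle} is taken from \cite{A1}.
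\end{rem}

Proposition \ref{prop:lie} occupies Section 2, and everything else is proved in Section 3. Convergence plays no role in the first three propositions, so we also obtain the following theorem. Parts (a) and (b) apply in particular to groups of holomorphic germs, and hence to holonomy groups of analytic foliations of any codimension. Part (c) answers the question of Cerveau and D\'eserti \cite{CD} for closed subgroups of $D_n$.

\begin{thm}\label{thm:formal} Let $G\leq D_n$.

{\rm (a)} If $G$ is finitely generated, then it is virtually solvable or has infinite girth.

{\rm (b)} If $G$ satisfies a law, then it has a solvable subgroup of finite index and of derived length at most $2n$.

{\rm (c)} If $G$ is closed in the Krull topology, then it is virtually solvable or contains a non-Abelian free group.
\end{thm}

{\bf Notations:} For a group or a Lie algebra $A$, we put $A^{(0)} = A$ and $A^{(k+1)} = [A^{(k)},A^{(k)}]$. Let $\mathcal{O} = \CC[[x_1,\dots ,x_n]]$, with maximal ideal $\mathfrak{m}$. We identify $D_n$ with the group of $\CC$-algebra automorphisms of $\mathcal{O}$. The automorphisms of $\mathcal{O}/\mathfrak{m}^{k+1}$ form a linear algebraic group $J_k$, and $j^k:D_n\to J_k$ is the natural map. The kernels of the maps $j^k$ intersect trivially, and they form a basis of neighborhoods of $1$ for the {\em Krull topology}. The kernel of $J_k\to J_1$ is unipotent, and $\varprojlim \Lie J_k$ is the subalgebra of $W_n(\CC)$ consisting of the fields which vanish at the origin. For standard facts on algebraic groups we refer to \cite{B}.

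\vspace{1cm}

\section{Twisted laws in Lie algebras of vector fields}

A topological vector space over a discrete field is {\em linearly compact} if it is an inverse limit of discrete finite dimensional spaces. An example is $W_n(F)$, filtered by the order of vanishing. We use the following standard facts (see \cite{G1}).

\begin{itemize}
\item Linear compactness passes to finite products, closed subspaces, and quotients by closed subspaces. The open subspaces are the closed subspaces of finite codimension.
\item A continuous linear map between linearly compact spaces has closed image, and induces a homeomorphism from the quotient by its kernel onto this image.
\item A family of closed affine subspaces with the finite intersection property has a common point. Consequently, a decreasing sequence of open subspaces with zero intersection is a basis of neighborhoods of $0$.
\end{itemize}

Brackets and automorphisms of linearly compact Lie algebras are always assumed to be continuous. The word $w$ is fixed throughout this section.

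\begin{lem}\label{lem:closure} Suppose that $L$ satisfies $w$ as a twisted law. Then so do the quotients of $L$, the algebra $[L,L]$, and the algebras obtained from $L$ by extension of scalars. So does the closure of $L$ in any linearly compact Lie algebra containing it, and in this case $P$ can be taken to be closed.
\end{lem}

{\bf Proof.} For a quotient, use the image of $P$. For $[L,L]$, use $[P,P]$. The left side of (\ref{eq:twisted}) is a homogeneous polynomial map of degree $m$ on $P^r$. In characteristic zero it vanishes if and only if its $m$-linear polarization vanishes, and this condition survives extension of scalars. Finally, (\ref{eq:twisted}) holds on the closure of $P$ by continuity. The projections of this closure are closed and contain $L$, so they are equal to the closure of $L$. $\square$

\medskip

Twisted laws do not obviously pass to subalgebras, and this is the main difficulty. There is one case in which they do. Suppose that $\theta_1,\dots ,\theta_\ell$ are automorphisms of a Lie algebra $S$, and that
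\begin{equation}\label{eq:auto}
B_m(\theta_1X_{i_1},\dots ,\theta_\ell X_{i_\ell}) = 0 \quad \text{for all } m\geq 1 \text{ and } X_1,\dots ,X_r\in S.
\end{equation}
Then every subalgebra $A\subseteq S$ with $\theta_j(A) = A$ for all $j$ satisfies $w$ as a twisted law: take $P = \{(\theta_1X,\dots ,\theta_\ell X) : X\in A\}$. The next lemma lets us reach this case.

\begin{lem}\label{lem:untwist} Let $L$ be a linearly compact Lie algebra satisfying $w$ as a twisted law. Assume that

{\rm (i)} $L$ has a smallest non-zero closed ideal $S$, and $[S,S]\neq 0$;

{\rm (ii)} $L$ is not topologically isomorphic to $L/I$ for any non-zero closed ideal $I$.

\noindent Then $[S,S]$ is dense in $S$, and there are automorphisms $\theta_1,\dots ,\theta_\ell$ of $L$, preserving $S$, for which {\rm (\ref{eq:auto})} holds.
\end{lem}

{\bf Proof.} The closure of $[S,S]$ is a non-zero closed ideal of $L$ contained in $S$, so it equals $S$. Every automorphism of $L$ preserves $S$.

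Take $P$ closed, and let $I_j = \ker \pi_j$. If $I_k\subseteq I_j$, then $L\cong P/I_j\cong L/\pi_k(I_j)$, so $I_j = I_k$ by (ii). Hence, whenever $I_k\neq I_j$, the closed ideal $\pi_j(I_k)$ is non-zero and contains $S$.

Choose $J\subseteq \{1,\dots ,\ell\}$ such that the ideals $I_j$, $j\in J$, list the distinct kernels without repetition. For $j\in J$, let $P_j$ be the intersection of the ideals $I_k$, $k\in J\setminus \{j\}$ (with $P_j = P$ if $|J| = 1$). It contains the iterated bracket of these ideals. So the closed subspace $\pi_j(P_j)$ contains an iterated bracket of copies of $S$, and therefore contains $S$.

Given $X\in S$, choose for each $j\in J$ an element of $P_j$ which $\pi_j$ maps to $X$. The sum $\widetilde{X}$ of these elements satisfies $\pi_j\widetilde{X} = X$ for all $j\in J$. Each $\pi_k$ has the form $\theta_k\pi_j$, where $j\in J$ and $\theta_k$ is an automorphism of $L$. Thus $\pi_k\widetilde{X} = \theta_kX$ for all $k$, and (\ref{eq:auto}) follows from (\ref{eq:twisted}). $\square$

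\begin{lem}\label{lem:finite} A finite dimensional complex Lie algebra satisfying a twisted law is solvable.
\end{lem}

{\bf Proof.} Otherwise, a simple quotient $L$ satisfies the twisted law. By Lemma \ref{lem:untwist}, (\ref{eq:auto}) holds with $S = L$. Let $H\leq \mathrm{GL}(L)$ be the adjoint group. It is connected and acts irreducibly on $L$. By the Campbell--Hausdorff formula,
\begin{equation}\label{eq:adjoint}
(\theta_1g_{i_1}^{\epsilon_1}\theta_1^{-1})\cdots (\theta_\ell g_{i_\ell}^{\epsilon_\ell}\theta_\ell^{-1}) = 1
\end{equation}
for all $(g_1,\dots ,g_r)$ near the identity of $H^r$, and hence on all of $H^r$.

Fix a Cartan subalgebra and a system of simple roots. For $t>0$, let $\tau(t)\in H$ fix the Cartan subalgebra pointwise and multiply the root spaces of height $k$ by $t^k$. If $N$ is the height of the highest root, then $t^{-N}\tau(t)^{\pm 1}$ converges, as $t\to \infty$, to an operator $E_{\pm 1}$ of rank one. Substitute $g_i = a_i\tau(t)b_i$ in (\ref{eq:adjoint}), divide by $t^{N\ell}$, pass to the limit, and cancel the invertible factors at the two ends. We get
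$$E_{\epsilon_1}c_1E_{\epsilon_2}c_2\cdots c_{\ell-1}E_{\epsilon_\ell} = 0 \quad \text{for all } a_1,b_1,\dots ,a_r,b_r\in H.$$
Here $c_j = \alpha_j\theta_j^{-1}\theta_{j+1}\beta_j$, where
$$\alpha_j = \begin{cases} b_{i_j} & \text{if } \epsilon_j = 1,\\ a_{i_j}^{-1} & \text{if } \epsilon_j = -1,\end{cases} \qquad
\beta_j = \begin{cases} a_{i_{j+1}} & \text{if } \epsilon_{j+1} = 1,\\ b_{i_{j+1}}^{-1} & \text{if } \epsilon_{j+1} = -1.\end{cases}$$
Since $w$ is reduced, $\alpha_j$ and $\beta_j$ involve two different variables. Since $H$ acts irreducibly, $E_{\epsilon_j}c_jE_{\epsilon_{j+1}}$ does not vanish identically on $H^{2r}$. The variety $H^{2r}$ is irreducible, so at some point these operators are non-zero for all $j$ at once. As $E_{\pm 1}$ have rank one, the whole product is non-zero at this point, a contradiction. $\square$

\medskip

We can now prove the main result of this section.

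\begin{thm}\label{thm:codim} Let $L$ be a linearly compact complex Lie algebra satisfying a twisted law, and let $L_0$ be an open subalgebra of codimension $d$. Then $L^{(2d)}\subseteq L_0$.
\end{thm}

{\bf Proof.} We use induction on $d$. The case $d = 0$ is trivial, so let $d\geq 1$.

\medskip

{\em Step 1. The theorem holds in codimension $d$ if $L_0$ is not a maximal subalgebra.} Let $L'$ be a subalgebra strictly between $L_0$ and $L$, of codimension $e$. By induction, the closure $A$ of $L^{(2e)}$ lies in $L'$. It satisfies the twisted law by Lemma \ref{lem:closure}, and $A\cap L_0$ has codimension at most $d-e$ in $A$. By induction again, $L^{(2d)}\subseteq A^{(2d-2e)}\subseteq L_0$.

\medskip

From now on, $L_0$ is maximal. Put $L_k = L$ for $k<0$, and
$$L_{k+1} = \{X\in L_k : [L,X]\subseteq L_k\} \quad \text{for } k\geq 0.$$
Then $[L_j,L_k]\subseteq L_{j+k}$. For $k\geq 0$ the space $\gr_k = L_k/L_{k+1}$ embeds in $\mathrm{Hom}(\gr_{-1},\gr_{k-1})$, so all the $L_k$ are open. Their intersection is the largest ideal of $L$ contained in $L_0$. Dividing by this closed ideal, we may assume that it is zero. The $L_k$ then form a basis of neighborhoods of $0$. If $\gr_k = 0$ for some $k\geq 0$, then $L_k$ is an ideal, so $L_k = 0$.

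Consider the graded Lie algebra $\gr L = \bigoplus_{k\geq -1}\gr_k$. For $v\in \gr_{-1}$, let $\partial_v$ be the bracket with $v$ in $\gr L$. These operators commute, because $\gr_{-2} = 0$. By construction,

\smallskip

$(*)$ for $k\geq 0$, no non-zero element of $\gr_k$ is killed by all the $\partial_v$.

\smallskip

\noindent We will also need the following observation.

\smallskip

$(**)$ If $d = 1$ and $\gr_1\neq 0$, then $\gr_{-1}\oplus \gr_0\oplus \gr_1$ is a subalgebra isomorphic to $\mathfrak{sl}_2(\CC)$.

\smallskip

\noindent Indeed, in this case all three spaces are lines. Let $v$ and $u$ span $\gr_{-1}$ and $\gr_1$, and put $h = [v,u]$. By $(*)$, we have $h\neq 0$ and $[h,v] = \lambda v$ with $\lambda \neq 0$. The Jacobi identity then gives $[h,u] = -\lambda u$.

\medskip

{\em Step 2. The theorem holds if $L$ is finite dimensional.} By Lemma \ref{lem:finite}, $L$ is solvable. By Lie's theorem, $L_0$ preserves a line in $L/L_0$. The preimage of this line is a subalgebra, so $d = 1$. The algebra $\gr L$ is solvable as well, so $\gr_1 = 0$ by $(**)$. Thus $\dim L\leq 2$ and $L^{(2)} = 0$.

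\medskip

It remains to show that $L$ cannot be infinite dimensional. Suppose that it is. Then $\gr_k\neq 0$ for all $k\geq -1$.

\medskip

{\em Step 3. $L$ satisfies the hypotheses of Lemma \ref{lem:untwist}.} By maximality, $I+L_0 = L$ for every non-zero ideal $I$. Suppose that $I$ and $I'$ are non-zero ideals with $[I,I'] = 0$. Then $I\cap L_0$ is normalized by $I'+L_0 = L$, so it is zero, and $\dim I = d$. The centralizer of $I$ in $L_0$ is normalized by $I+L_0 = L$, so it is zero too. Hence $L_0$ embeds in $\mathfrak{gl}(I)$, and $L$ is finite dimensional, which is false.

Therefore finite intersections of non-zero ideals are non-zero. Fix $X\notin L_0$. As $I$ runs over the non-zero closed ideals, the closed affine subspaces $I\cap (X+L_0)$ have the finite intersection property. So the intersection $S$ of all these ideals is non-zero. We have just seen that $[S,S]\neq 0$. This proves (i).

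If $I$ is a non-zero closed ideal, then $L/I$ is a quotient of $L_0$. The images of the $L_k$, $k\geq 0$, are therefore ideals of $L/I$, and they form a basis of neighborhoods of $0$. In $L$, on the other hand, the neighborhood $L_0$ contains no open ideal. This proves (ii).

\medskip

{\em Step 4. Every automorphism of $L$ preserves $L_0$.} Let $V$ be the sum of the subspaces $\theta(L_0)$ over all automorphisms $\theta$. We first show that $V\neq L$.

Let $X\in \theta(L_0)$, and let $v$ be its class in $\gr_{-1}$. Choose $k,m\geq 0$ with $L_m\subseteq \theta(L_k)\subseteq L_0$. The operator $\ad X$ preserves $\theta(L_k)$, so $(\ad X)^{m+1}L_m\subseteq L_0$. This means that $\partial_v^{m+1}$ vanishes on $\gr_m$. It vanishes on $\gr_j$ for $j<m$ for reasons of degree. If $j>m$ and $Y\in \gr_j$, then $\partial_v^{m+1}Y\in \gr_{j-m-1}$ is killed by every product of $j-m$ operators $\partial_u$, since all these operators commute. By $(*)$, it is zero. Thus $\partial_v$ is nilpotent on $\gr L$.

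If $V = L$, then $\gr_{-1}$ has a basis consisting of such vectors $v$. All sufficiently long products of operators $\partial_u$ then vanish, and $(*)$ gives $\gr_j = 0$ for large $j$. This is false, so $V\neq L$.

For $X\in L_0$ and $t\in \CC$, the operators $\exp (t\ad X)$ on the finite dimensional spaces $L/L_k$ define an automorphism of $L = \varprojlim L/L_k$. It preserves $V$. Differentiating in $L/L_0$ at $t = 0$, we get $[X,V]\subseteq V$. So the subalgebra $\{X\in L : [X,V]\subseteq V\}$ contains $L_0$. It is not all of $L$, for otherwise $V$ would be a non-zero ideal with $V+L_0\neq L$. Hence it is equal to $L_0$. Since $V$ is invariant under all automorphisms, so is $L_0$.

\medskip

{\em Step 5. The contradiction.} Let $S$ and $\theta_1,\dots ,\theta_\ell$ be given by Lemma \ref{lem:untwist}. The subalgebra $S_0 = S\cap L_0$ is open of codimension $d$ in $S$. By Step 4, it is preserved by the $\theta_j$. Hence both $S$ and $S_0$ satisfy the twisted law.

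Since $S^{(2d)}$ is dense in $S$, it is not contained in $S_0$. By Step 1, applied to $S$, the subalgebra $S_0$ is maximal in $S$. By Lemma \ref{lem:finite}, its image in $\mathfrak{gl}(S/S_0)$ is solvable. As in Step 2, Lie's theorem gives $d = 1$.

Now every $\gr_k$, $k\geq -1$, is a line. An element $X\in S\setminus L_0$ induces isomorphisms $\gr_{k+1}\to \gr_k$ for all $k\geq -1$, by $(*)$. So $[X,L]$ is dense in $L$, and $S = L$. Thus (\ref{eq:auto}) holds on $L$. The $\theta_j$ preserve $L_0$, hence all the $L_k$, and they induce graded automorphisms of $\gr L$. The identities (\ref{eq:auto}) are equivalent to their multilinear polarizations. These pass to $\gr L$, as one sees by lifting homogeneous elements to $L$. Therefore the subalgebra $\gr_{-1}\oplus \gr_0\oplus \gr_1$ satisfies the twisted law. By $(**)$ it is $\mathfrak{sl}_2(\CC)$, which contradicts Lemma \ref{lem:finite}. $\square$

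\medskip

To apply Theorem \ref{thm:codim}, we expand the vector fields at the generic point instead of the origin.

\medskip

{\bf Proof of Proposition \ref{prop:lie}.} Let $\mathfrak{h}\subseteq W_n(\CC)$ satisfy a twisted law. Let $F$ be an algebraic closure of the fraction field of $\mathcal{O}$. The map
$$a(x)\mapsto a(x+y) = \sum_{\alpha}\frac{\partial^{\alpha}a(x)}{\alpha!}\,y^{\alpha}$$
is a ring homomorphism $\mathcal{O}\to F[[y_1,\dots ,y_n]]$ which transforms $\partial/\partial x_i$ into $\partial/\partial y_i$. It therefore induces a homomorphism of complex Lie algebras
$$T:W_n(\CC)\to W_n(F), \qquad \sum_i a_i(x)\frac{\partial}{\partial x_i}\mapsto \sum_i a_i(x+y)\frac{\partial}{\partial y_i}.$$
Let $L$ be the closure of the $F$-span of $T(\mathfrak{h})$. It is a linearly compact Lie algebra over $F$, and it satisfies the twisted law by Lemma \ref{lem:closure}. The fields in $L$ which vanish at $y = 0$ form an open subalgebra $L_0$ of codimension at most $n$ over $F$.

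The field $F$ is algebraically closed, of characteristic zero and of the cardinality of the continuum, so it is isomorphic to $\CC$. Hence Theorem \ref{thm:codim} applies, and $T(\mathfrak{h}^{(2n)})\subseteq L_0$. But the value of $T(X)$ at $y = 0$ is the vector of coefficients $(a_1,\dots ,a_n)\in F^n$ of $X$. So $\mathfrak{h}^{(2n)} = 0$. $\square$

\vspace{1cm}

\section{Generating sets of large girth}

We begin with an observation on jet groups (compare \cite{MR}). Let $A$ be a subgroup of a finite power $D_n^e$. Let $\overline{A}_k$ be the Zariski closure of its image in $J_k^e$, with identity component $\overline{A}_k^{\,0}$. The maps $\overline{A}_{k+1}\to \overline{A}_k$ are surjective. Their kernels are unipotent, hence connected. Therefore $\overline{A}_k^{\,0}$ is the full preimage of $\overline{A}_1^{\,0}$ in $\overline{A}_k$. It follows that the subgroup
$$A^0 = \{a\in A : j^ka\in \overline{A}_k^{\,0}\}$$
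does not depend on $k\geq 1$. It has finite index in $A$, and its image is Zariski dense in every $\overline{A}_k^{\,0}$.

\medskip

{\bf Proof of Proposition \ref{prop:group}.} Let $A\leq G^{\ell}$ be the image of $K$ under $(\rho_1,\dots ,\rho_\ell)$. Put $Q_k = \overline{A}_k^{\,0}$ and $H_k = \overline{G}_k^{\,0}$, and let
$$P = \varprojlim \Lie Q_k, \qquad \mathfrak{h} = \varprojlim \Lie H_k\subseteq W_n(\CC).$$
Both inverse systems have surjective maps. Each coordinate projection maps $A$ onto $G$, hence $Q_k$ onto $H_k$ and $\Lie Q_k$ onto $\Lie H_k$. So $P\subseteq \mathfrak{h}^{\ell}$, and the projections $P\to \mathfrak{h}$ have dense image. By linear compactness, they are surjective.

The Zariski closure of the image of $K_0$ in $J_k^{\ell}$ contains $Q_k$. So the closure of the image of $K_0^{(s)}$ contains $Q_k^{(s)}$, and the assumed identity holds on $Q_k^{(s)}$. The Lie algebra of this group is $(\Lie Q_k)^{(s)}$. Given $X_1,\dots ,X_r\in P^{(s)}$, apply the identity to the $k$-jets of $\exp (tX_i)$ and expand its logarithm in powers of $t$. We obtain (\ref{eq:twisted}) modulo the kernel of $\mathfrak{h}\to \Lie H_k$, for every $k$. Thus $\mathfrak{h}^{(s)}$ satisfies $w$ as a twisted law, with $P^{(s)}$ in the role of $P$.

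By Proposition \ref{prop:lie}, $\mathfrak{h}^{(2n+s)} = 0$. So each connected group $H_k$ has derived length at most $2n+s$, and the same is true of $G^0$. $\square$

\medskip

{\bf Proof of Proposition \ref{prop:girth}.} Let $g_1,\dots ,g_d$ generate $\Gamma$, and fix $R\geq 2$. We will find $a_1,\dots ,a_m\in K$ and $h_1,\dots ,h_d\in \langle a_1,\dots ,a_m\rangle$ such that
\begin{equation}\label{eq:gens}
g_1h_1,\dots ,g_dh_d,\ a_1,\dots ,a_m
\end{equation}
satisfy no relation of length at most $R$. These elements generate $\Gamma$, so this will prove the proposition.

Put $r = d+R$ and $g_{d+1} = \dots = g_r = 1$. Let $E$ be the ball of radius $R$ in $\Gamma$ with respect to $g_1,\dots ,g_d$. Let $\mathcal{W}$ be the finite set of non-trivial reduced words of length at most $R$ in $z_1,\dots ,z_r$. For $w\in \mathcal{W}$ and $h\in K^r$, we can write
\begin{equation}\label{eq:expand}
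w(g_1h_1,\dots ,g_rh_r) = u_w(h)\,w(g), \qquad u_w(h) = \prod_{j=1}^{\ell}\gamma_jh_{i_j}^{\epsilon_j}\gamma_j^{-1},
\end{equation}
where $w(g) = w(g_1,\dots ,g_r)$, and the $\gamma_j\in E$ are values of initial segments of $w$ at $g$.

Consider the homomorphism $\sigma:K\to D_n^E$, $\sigma(h) = (\rho(\gamma h\gamma^{-1}))_{\gamma \in E}$. Let $A = \sigma(K)$ and $K_0 = \sigma^{-1}(A^0)$. Since $K$ is normal, all coordinates of $\sigma$ have image $\rho(K)$. By Proposition \ref{prop:group} with $s = 1$, none of the maps $\rho \circ u_w$ is identically $1$ on $[K_0,K_0]^r$. Choose $k$ so large that the same is true of $j^k\circ \rho \circ u_w$ for all $w\in \mathcal{W}$.

Put $Q = \overline{A}_k^{\,0}$, and write $\bar{h} = j^k\sigma(h)\in Q$ for $h\in K_0$. The formula for $u_w$ defines a morphism $U_w:Q^r\to J_k$ with $U_w(\bar{h}) = j^k\rho(u_w(h))$. It takes the value $1$ at the identity, so it is not constant on the irreducible variety $[Q,Q]^r$. Hence the Zariski open set
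$$\Omega = \{q\in Q^r : U_w(q)\neq j^k\rho(w(g))^{-1} \text{ for all } w\in \mathcal{W} \text{ with } w(g)\in K\}$$
meets $[Q,Q]^r$. If $h\in K_0^r$ and $\bar{h}\in \Omega$, then by (\ref{eq:expand}) the elements $g_1h_1,\dots ,g_rh_r$ satisfy no relation from $\mathcal{W}$. (A word with $w(g)\notin K$ cannot be a relation.) Fix $q^*\in [Q,Q]^d$ such that the open set
$$\Omega^* = \{q\in Q^R : (q^*,q)\in \Omega \}$$
is not empty.

\medskip

We now choose $a_1,a_2,\ldots \in K_0$ such that

\smallskip

(i) $(\bar{a}_{j_1},\dots ,\bar{a}_{j_R})\in \Omega^*$ whenever $j_1<\dots <j_R$;

(ii) the set $\{\bar{a}_1,\bar{a}_2,\dots \}$ is Zariski dense in $Q$.

\smallskip

\noindent For $e\leq R$, let $\Omega_e^*\subseteq Q^e$ be the projection of $\Omega^*$ to the first $e$ coordinates. It is open. We choose the terms one at a time, keeping every subsequence of length $e\leq R$ inside $\Omega_e^*$. This confines the next term to a finite intersection of non-empty open subsets of $Q$. To arrange (ii), write the coordinate ring of $Q$ as an increasing union of finite dimensional subspaces $V_1\subseteq V_2\subseteq \cdots$. At each step, take the least $e$, if there is one, for which some non-zero $\phi \in V_e$ vanishes at all earlier terms, and require that $\phi$ does not vanish at the next term. All these conditions can be met, since $Q$ is irreducible and the image of $K_0$ is dense. For each $e$, after finitely many steps no non-zero function in $V_e$ vanishes at all the chosen terms. This gives (ii).

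Let $\Delta_m = \langle \bar{a}_1,\dots ,\bar{a}_m\rangle$. The identity components of the Zariski closures of the $\Delta_m$ increase, so they are equal to a fixed group $N$ for all large $m$. By (ii), $N$ is normal in $Q$. The image of $\bigcup_m\Delta_m$ in the linear algebraic group $Q/N$ is locally finite and Zariski dense. By the Jordan--Schur theorem, a locally finite complex linear group is virtually Abelian. As $Q/N$ is connected, it is Abelian. Thus we can fix $m\geq R$ such that the closure of $\Delta_m$ contains $[Q,Q]$.

Finally, consider the set of all $q\in Q^d$ such that
$$(q,\bar{a}_{j_1},\dots ,\bar{a}_{j_R})\in \Omega \quad \text{whenever } j_1<\dots <j_R\leq m.$$
It is open, and by (i) it contains $q^*$, which lies in the closure of $\Delta_m^d$. So it contains a point $(\bar{h}_1,\dots ,\bar{h}_d)$ with $h_i\in \langle a_1,\dots ,a_m\rangle$. A non-trivial reduced word of length at most $R$ in the elements (\ref{eq:gens}) involves at most $R$ of the $a_j$. By the defining property of $\Omega$, it is not a relation. $\square$

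\medskip

For the last proposition we quote the theorem of Ghys and Margulis.

\begin{thm}[{\cite[Section 5.2]{Gh}, \cite{Ma}}]\label{thm:GM} Suppose that a group acts on the circle by orientation preserving homeomorphisms and preserves no probability measure. Then it contains a non-Abelian free group. Moreover, it has a minimal action on a circle in which every proper closed arc can be mapped to arbitrarily short arcs.
\end{thm}

We also use Neumann's lemma \cite{Ne}: if all orbits of an action are infinite, then any finite set can be moved off any other finite set.

\medskip

{\bf Proof of Proposition \ref{prop:circle}.} Induce to $\Gamma$ the action of $\Gamma_1$ given by Theorem \ref{thm:GM}. We get an action of $\Gamma$ on a finite disjoint union $X$ of circles. The group $\Gamma_1$ preserves each circle, acts minimally on it, and contracts its proper closed arcs.

The closure of the $\Gamma_1$-orbit of any probability measure on one of these circles contains a Dirac mass: it suffices to contract arcs of almost full measure. Treating the circles one after another, we see that the orbit closure of the tuple of normalized Lebesgue measures contains a tuple of Dirac masses. Let $\gamma_k\in \Gamma_1$ realize this limit, and let $A\subset X$ be the set of the limiting points. On each circle, $\gamma_k$ maps the complement of an arc of length tending to $0$ into an arc shrinking to a point of $A$. Passing to a subsequence, we obtain a finite set $B$ such that, for any neighborhoods $U_A$ of $A$ and $U_B$ of $B$, and for all large $k$,
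\begin{equation}\label{eq:contract}
\gamma_k(X\setminus U_B)\subseteq U_A, \qquad \gamma_k^{-1}(X\setminus U_A)\subseteq U_B.
\end{equation}

Let $g_1,\dots ,g_d$ generate $\Gamma$. Replacing $\gamma_k$ by $\alpha \gamma_k$, with $\alpha \in \Gamma_1$, replaces $(A,B)$ by $(\alpha A,B)$. By Neumann's lemma, we may therefore assume that $B$ is disjoint from $A$ and from all the $g_iA$. Then the sequences $\gamma_kg_i\gamma_k$ also have property (\ref{eq:contract}). By the same lemma, some $\beta \in \Gamma_1$ moves $A\cup B$ off itself. Choose disjoint $U_A$ and $U_B$ so small that $U = U_A\cup U_B$ and $V = \beta U$ are disjoint and do not cover $X$. For a large $k$, put
$$c_0 = \gamma_k, \qquad c_i = \gamma_kg_i\gamma_k \ \ (1\leq i\leq d), \qquad b = \beta \gamma_k\beta^{-1}.$$
Then $c_i^{\pm 1}(X\setminus U)\subseteq U$ for all $i$, and $b^e(X\setminus V)\subseteq V$ for all $e\neq 0$.

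Given $R$, let $m_i = (i+1)(R+1)$. The elements $b$ and $s_i = b^{m_i}c_ib^{m_i}$, $0\leq i\leq d$, generate $\Gamma$. A non-trivial cyclically reduced word of length at most $R$ in them is either a non-zero power of $b$, or is conjugate to a non-empty product of blocks $c_i^{\pm 1}b^e$. The exponent $e$ coming from a cyclic subword $s_i^{\epsilon}b^ts_j^{\delta}$ is $\epsilon m_i+t+\delta m_j$. Since $|t|\leq R$, it vanishes only if $t = 0$, $i = j$ and $\delta = -\epsilon$, which is excluded. In either case, the power or the product maps a point of $X\setminus (U\cup V)$ into $U\cup V$. Hence the word is not a relation. $\square$

\medskip

{\bf Proof of Theorem \ref{thm:formal}.} Part (a) is Proposition \ref{prop:girth} with $K = \Gamma = G$. Part (b) is Proposition \ref{prop:group} with $K_0 = K = G$, $s = 0$, and all $\rho_j$ equal to the inclusion.

For (c), assume that $G$ is not virtually solvable. If $j^1G$ is not virtually solvable, then it contains a non-Abelian free group by Tits' theorem for complex linear groups \cite{T}, and this group lifts to $G$. Otherwise, put $G_k = G\cap \ker j^k$. Each $G/G_k$ is virtually solvable, so no $G_k$ is. For a non-trivial reduced word $w$ in two letters, the set $Z_w = \{(a,b)\in G^2 : w(a,b) = 1\}$ is closed. If it contained a set $g_1G_k\times g_2G_k$, then the map $u_w$ of (\ref{eq:expand}) would be identically $1$ on $G_k^2$. Since $G_k$ is normal in $G$, this contradicts Proposition \ref{prop:group}. So every $Z_w$ has empty interior. The closed group $G$ is completely metrizable, and by Baire's theorem some pair lies outside all the $Z_w$. This pair generates a free group of rank two. $\square$

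\medskip

{\bf Proof of Theorem \ref{thm:main}.} Let $Y\subseteq M$ be a $\Gamma$-invariant finite graph. The points of $Y$ which have no neighborhood in $Y$ homeomorphic to an open interval form a finite invariant set. If this set is not empty, let $K$ be its pointwise stabilizer.

If it is empty, then $Y$ is a finite disjoint union of circles. Let $\Gamma_1$ be the normal subgroup of finite index which preserves each circle together with its orientation, and pick one of the circles. If $\Gamma_1$ preserves no probability measure on it, then both claims follow from Theorem \ref{thm:GM} and Proposition \ref{prop:circle}. Suppose that $\Gamma_1$ preserves a probability measure $\mu$ on it. Then the rotation number is a homomorphism on $\Gamma_1$, and its kernel fixes the support of $\mu$ pointwise (see \cite{Gh}). In this case, let $K = [\Gamma_1,\Gamma_1]$.

In both remaining cases, $K$ is normal in $\Gamma$, the quotient $\Gamma/K$ is virtually Abelian, and $K$ fixes a point $p\in M$. Virtual solvability is preserved by extensions, so $K$ is not virtually solvable. Taylor expansion at $p$ defines a homomorphism $K\to D_n$. It is injective, because $M$ is connected and the diffeomorphisms are analytic. By Theorem \ref{thm:formal}(b), $K$ satisfies no law, and hence neither does $\Gamma$. If $\Gamma$ is finitely generated, then it has infinite girth by Proposition \ref{prop:girth}. $\square$

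\vspace{1cm}

\begin{thebibliography}{99}

\bibitem{Ad} Adian, S. I. \ The Burnside Problem and Identities in Groups. Springer, 1979.

\bibitem{A1} Akhmedov, A. \ On groups of diffeomorphisms of the interval with finitely many fixed points. Preprint, arXiv, March 2015.

\bibitem{A2} Akhmedov, A. \ On the girth of finitely generated groups. {\em Journal of Algebra} {\bf 268} (2003), 198--208.

\bibitem{A3} Akhmedov, A. \ The girth of groups satisfying Tits Alternative. {\em Journal of Algebra} {\bf 287} (2005), 275--282.

\bibitem{B} Borel, A. \ Linear Algebraic Groups. Second edition, Springer, 1991.

\bibitem{BG} Breuillard, E., Gelander, T. \ A topological Tits alternative. {\em Annals of Mathematics} {\bf 166} (2007), 427--474.

\bibitem{CD} Cerveau, D., D\'eserti, J. \ Algebraic properties of the group of germs of diffeomorphisms. arXiv:2206.09652.

\bibitem{Gh} Ghys, \'E. \ Groups acting on the circle. {\em L'Enseignement Math\'ematique} {\bf 47} (2001), 329--407.

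\bibitem{G1} Guillemin, V. \ A Jordan--H\"older decomposition for a certain class of infinite dimensional Lie algebras. {\em Journal of Differential Geometry} {\bf 2} (1968), 313--345.

\bibitem{G2} Guillemin, V. \ Infinite dimensional primitive Lie algebras. {\em Journal of Differential Geometry} {\bf 4} (1970), 257--282.

\bibitem{Ma} Margulis, G. \ Free subgroups of the homeomorphism group of the circle. {\em C. R. Acad. Sci. Paris, S\'er. I} {\bf 331} (2000), 669--674.

\bibitem{MR} Martelo, M., Rib\'on, J. \ Derived length of solvable groups of local diffeomorphisms. arXiv:1108.5779.

\bibitem{N} Navas, A. \ Groups, orders, and laws. {\em Groups, Geometry, and Dynamics} {\bf 8} (2014), 863--882. arXiv:1405.0912.

\bibitem{Ne} Neumann, P. M. \ The structure of finitary permutation groups. {\em Archiv der Mathematik} {\bf 27} (1976), 3--17.

\bibitem{Ni} Nikolov, N. \ Verbal width in anabelian groups. arXiv:1401.3552.

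\bibitem{R} Razmyslov, Yu. P. \ Identities of Algebras and Their Representations. American Mathematical Society, 1994.

\bibitem{T} Tits, J. \ Free subgroups in linear groups. {\em Journal of Algebra} {\bf 20} (1972), 250--270.

\end{thebibliography}

\end{document}
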